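\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Isaev's Classification
\medskip\\
of Hyperbolic Manifolds with Automorphism
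\medskip\\
Group of Dimension $n^2-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
Isaev determined the Kobayashi-hyperbolic manifolds of dimension $n\ge 3$
whose holomorphic automorphism group has dimension $n^2-1$. We derive his
theorem from standard facts about Lie groups and symmetric spaces, without
using $CR$-geometry or the theory of Siegel domains.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

The holomorphic automorphisms of a connected Kobayashi-hyperbolic manifold
$M$ of complex dimension $n$ form a Lie group $\Aut(M)$, which acts properly
on $M$. Its dimension $d(M)$ is at most $n^2+2n$, a value attained only by the
unit ball $B^n$ (see \cite{Ko}, \cite{Ka}). The manifolds with $d(M)>n^2$ were
found by Isaev and Krantz \cite{IKra}, and those with $d(M)=n^2$ by Isaev
\cite{I2}. The subject of this paper is the next case, settled in \cite{I1}.

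\begin{theorem}[Isaev]\label{main}\sl
Suppose that $M$ is a connected hyperbolic manifold, $n=\dim_{\CC}M\ge 3$ and
$d(M)=n^2-1$. Then, up to biholomorphism, either
\smallskip

\noindent (i) $M=B^{n-1}\times S$ for a hyperbolic Riemann surface $S$ with
$d(S)=0$, or
\smallskip

\noindent (ii) $n=4$ and $M$ is the tube over the light cone,
$$
T:=\bigl\{z\in\CC^4:(\im z_1)^2+(\im z_2)^2+(\im z_3)^2<(\im z_4)^2,\
\im z_4>0\bigr\}.
$$
\end{theorem}

For $n=2$ the list is much longer \cite{I4}. Accounts of the whole series of
results can be found in \cite{I3}.

Most of the proof in \cite{I1} is spent on excluding real hypersurface orbits.
These are shown to be spherical and are sorted into five families by means of
the Burns--Shnider classification \cite{BS}. The group is computed for each
family, and $M$ is reconstructed by gluing orbits and by the classification of
$SU_n$-actions \cite{IKru}. Every resulting manifold is then found to have too
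many automorphisms. For homogeneous $M$ the proof rests on Nakajima's theorem
\cite{N} that $M$ is a Siegel domain and on the structure theory of \cite{KMO},
as does later work on smaller values of $d(M)$ (see \cite{I5}).

We use none of these results. Our main observation is that the surplus
automorphisms can be constructed without knowing the orbits, the group or the
manifold. If there is a real hypersurface orbit, the Jacobi identity forces a
grading of the complexified Lie algebra of $\Aut(M)$. The grading gives a
circle of automorphisms of the algebra, and this circle acts on $M$ and
enlarges the isotropy group. In the homogeneous case we look only at the
isotropy group. It cannot exist for $n\ge 5$, it contains $-\mathrm{id}$ for
$n=4$, and for $n=3$ it is a torus whose weights lead to a contradiction.

The division into three cases by the type of orbit is taken from \cite{I1}, and
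so is the use of the fixed curve of an isotropy group to split $M$ as a product.
Producing transformations of a manifold from group automorphisms that respect
the isotropy groups along a transversal is a familiar device for actions of
cohomogeneity one (compare \cite{AA} and the extensions of actions in
\cite{Ho}).

In Section \ref{orbits} we state the general facts to be used and find the
principal orbits. Real hypersurfaces are excluded in Section \ref{real}.
Complex hypersurfaces lead to (i) in Section \ref{complex}, and the homogeneous
case leads to (ii) in Section \ref{homog}. Theorem \ref{main} is the
combination of Propositions \ref{principal}, \ref{noreal}, \ref{product} and
\ref{tube}.

\section{Dimensions of Principal Orbits}\label{orbits}

Throughout, $M$ satisfies the hypotheses of Theorem \ref{main}, $J$ is its
complex structure, $m:=n-1\ge 2$, and $\Delta$ is the unit disc. Let $G$ be the
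identity component of $\Aut(M)$, and let $O(x)$ and $I_x$ be the orbit and the
isotropy group of $x\in M$ under $G$. We regard the Lie algebra $\fg$ of $G$ as
an algebra of vector fields. An element $X+iY$ of $\fg^{\CC}$ gives the
holomorphic vector field $X+JY$, and this assignment respects brackets.

We need the basic theory of proper actions (see Chapter 2 of \cite{DK}). Orbits
are closed and isotropy groups are compact. By the slice theorem, the action
near $O(x)$ is equivalent to the action on the normal bundle of $O(x)$ near the
zero section. The principal orbits have maximal dimension and fill a dense open
set. If $O(p)$ is principal, then $I_p$ acts trivially on the normal space to
$O(p)$, and every $I_x$ contains a conjugate of $I_p$.

A proper action preserves a complete Riemannian metric $h$ (see \cite{Kan}). We
equip $M$ with the complete invariant Hermitian metric
$h+h(J\cdot,J\cdot)$. Taking differentials identifies $I_x$ with a group of
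unitary transformations of $T_xM$. Each component of the fixed point set of a
subgroup of $G$ is a closed complex submanifold, whose tangent vectors are
exactly the fixed vectors.

Fix a point $p$ on a principal orbit. Let $K$ be the identity component of
$I_p$ and $\fk$ its Lie algebra.

\begin{proposition}\label{principal}\sl
Either $O(p)=M$ and $\dim K=m^2-2$, or there is an orthogonal splitting
$T_pM=\CC^m\oplus\CC$ for which one of the following holds:
\smallskip

\noindent (a) $T_pO(p)=\CC^m\oplus\RR$ and $K=SU_m$;
\smallskip

\noindent (b) $T_pO(p)=\CC^m$ and $I_p=K=U_m$.
\smallskip

\noindent In (a) and (b) the group acts in the standard way on the first
summand and trivially on the second.
\end{proposition}

\pf If $c$ is the real codimension of $O(p)$, then
$$
\dim K=n^2-1-(2n-c)=m^2-2+c.
$$
For $c=0$ the orbit is open and closed, so it is $M$. For $c>0$ the group $I_p$
fixes a non-zero normal vector and thus lies in $U_m$. Hence either $c=2$ and
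$I_p=U_m$, or $c=1$ and $K$ has codimension one in $U_m$. A subalgebra of
codimension one in a compact Lie algebra is an ideal with abelian quotient, so
in the second case $K=SU_m$. In both cases the normal space consists of
$K$-fixed vectors and therefore lies in the summand $\CC$.\qed

Hyperbolicity will be used mainly through the following lemma.

\begin{lemma}\label{hyp}\sl
(i) Let $\fa\subset\fg$ be a subalgebra whose values at $p$ form a complex
line. Then the orbit of $p$ under the corresponding connected subgroup is
biholomorphic to $\Delta$, and $\fa$ is not abelian.
\smallskip

\noindent (ii) If $O(p)$ is a complex submanifold and some element of $I_p$
acts on $T_pO(p)$ as $-\mathrm{id}$, then $O(p)$ is biholomorphic to a bounded
symmetric domain.
\end{lemma}

\pf The orbit in (i) is an injectively immersed complex curve. It is
hyperbolic and homogeneous, hence a disc. Restriction to it maps $\fa$ onto a
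subalgebra of $\fsl_2(\RR)$ of dimension at least two, and no such subalgebra
is abelian.

In (ii), $O(p)$ is a Hermitian symmetric space. Its universal cover has no flat
or compact factor, since such a factor would contain an entire curve. A
Hermitian symmetric space of non-compact type is simply connected and
biholomorphic to a bounded symmetric domain (see Chapter VIII of
\cite{He}).\qed

\section{Real Hypersurface Orbits}\label{real}

The aim of this section is the following statement.

\begin{proposition}\label{noreal}\sl
Case (a) of Proposition \ref{principal} does not occur.
\end{proposition}

\pf Assume that (a) holds. We will construct a circle in $I_p$ that acts on
$\CC^m$ by scalars, which is incompatible with $K=SU_m$.

A $K$-invariant complement to $\fk$ in $\fg$ is isomorphic to $T_pO(p)$ by
evaluation at $p$. Thus
$$
\fg=\fk\oplus\RR Z\oplus\fp,
$$
where $K$ fixes $Z$, $Z(p)\ne 0$, and evaluation identifies $\fp$ with $\CC^m$.
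The three summands are irreducible real $K$-modules of distinct dimensions
$m^2-1$, $1$, $2m$. Let $j$ be the complex structure that $\fp$ receives from
$\CC^m$, and put $\fp^{\pm}:=\{X\mp ijX:X\in\fp\}\subset\fg^{\CC}$. The
elements of $\fg^{\CC}$ that vanish at $p$ form the subalgebra
$\fk^{\CC}\oplus\fp^-$.

\begin{lemma}\label{grading}\sl
For $\theta\in\RR$, the linear map $\sigma_\theta$ equal to the identity on
$\fk\oplus\RR Z$ and to $e^{\theta j}$ on $\fp$ is an automorphism of $\fg$.
Moreover, $[Z,\fp^{\pm}]\subset\fp^{\pm}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{grading}:} It suffices to show that
$\fp^-\oplus(\fk^{\CC}\oplus\CC Z)\oplus\fp^+$ is a grading of $\fg^{\CC}$ with
degrees $-1,0,1$. Identify $\fp^+$ with the column vectors $\CC^m$ and
$\fk^{\CC}$ with $\fsl_m(\CC)$ acting on them.

The bracket gives a $K$-equivariant map
$\Lambda^2\fp^-\to\fk^{\CC}\oplus\fp^-$. Its first component vanishes because
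$\fk^{\CC}$ is irreducible of dimension greater than $m(m-1)/2$. Its second
component vanishes because the central element $e^{2\pi i/m}$ of $K$ acts on
$\Lambda^2\fp^-$ and on $\fp^-$ by different scalars. So $[\fp^-,\fp^-]=0$ and,
by conjugation, $[\fp^+,\fp^+]=0$.

Next, $\fp^+\otimes\fp^-\cong\fsl_m(\CC)\oplus\CC$. By Schur's lemma there are
$a,b\in\CC$ such that
$$
[u,\bar v]=a\Bigl(uv^*-\frac{v^*u}{m}\,\mathrm{id}\Bigr)+b\,(v^*u)Z,
\qquad u,v\in\fp^+.
$$
Given $u$, choose a unit vector $v$ orthogonal to it. As $[u,v]=0$, the Jacobi
identity reads $[[v,\bar v],u]=[[u,\bar v],v]$, that is,
\begin{equation}\label{jacobi}
b\,[Z,u]=a\Bigl(1+\frac1m\Bigr)u.
\end{equation}
If $b=0$, then $a=0$ and $\fp$ is abelian. This contradicts
Lemma \ref{hyp}(i), applied to a $j$-invariant plane in $\fp$. Hence $b\ne0$,
and (\ref{jacobi}) shows that $\ad Z$ preserves $\fp^+$. Being real, it
preserves $\fp^-$ as well.\qed

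Let $\tilde G$ be the universal cover of $G$. It acts on $M$, and the maps
$\sigma_\theta$ integrate to a $2\pi$-periodic one-parameter group of
automorphisms of $\tilde G$, for which we keep the same notation.

Let $F$ be the component through $p$ of the fixed point set of $K$. It is a
complex curve, and it meets every orbit. Indeed, a shortest geodesic from
$O(p)$ to a given point can be moved by $G$ so as to start at $p$. Its initial
vector is then normal to $O(p)$, so the whole geodesic is fixed by $K$.

The flow of $Z$ preserves both $F$ and $\fp^-$. The fields in $\fp^-$ therefore
vanish along the non-constant trajectory of $Z$ through $p$, and by the identity
theorem they vanish on all of $F$. In other words,
\begin{equation}\label{linear}
(jX)(x)=JX(x)\qquad\text{for all } X\in\fp,\ x\in F.
\end{equation}

Let $M'$ be the dense open union of the orbits of dimension $2n-1$, and put
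$F':=F\cap M'$. For $x\in F'$ the isotropy algebra contains $\fk$, and so equals
$\fk$ by dimension. Thus $\fp(x):=\{X(x):X\in\fp\}$ is a $K$-module isomorphic
to $\fp$. Since $K$ acts trivially on $T_xF$, we get an orthogonal splitting
\begin{equation}\label{split}
T_xM=\fp(x)\oplus T_xF,\qquad x\in F'.
\end{equation}

\begin{lemma}\label{fixed}\sl
If $g\in\tilde G$ takes a point of $F'$ to a point of $F'$, then
$\sigma_\theta(g)=g$ for all $\theta$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{fixed}:} Both points have isotropy algebra
$\fk$, so $\Ad g$ preserves $\fk$. It therefore preserves $\RR Z$ and $\fp$,
which are the only irreducible $\fk$-submodules of their dimensions. As $g$ acts
holomorphically, (\ref{linear}) shows that $\Ad g$ commutes with $j$ on $\fp$.
Hence $\Ad\sigma_\theta(g)=\sigma_\theta(\Ad g)\sigma_\theta^{-1}=\Ad g$, and
the path $c(\theta):=g^{-1}\sigma_\theta(g)$ lies in the identity component $C$
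of the center of $\tilde G$.

The Lie algebra of $C$ lies in $\RR Z$, so every $\sigma_\theta$ fixes $C$
pointwise. It follows that
$$
c(\theta+\theta')=g^{-1}\sigma_\theta\bigl(g\,c(\theta')\bigr)
=c(\theta)c(\theta'),
$$
and $c$ is a homomorphism from a circle to $C$. A closed connected normal
subgroup of a simply connected Lie group is simply connected (see \S3.18 of
\cite{V}). So $C$ is trivial or isomorphic to $\RR$, and $c$ is trivial.\qed

We can now define $\varphi_\theta:M'\to M'$ by
\begin{equation}\label{phi}
\varphi_\theta(gx):=\sigma_\theta(g)x,\qquad g\in\tilde G,\ x\in F'.
\end{equation}
If $g_1x_1=g_2x_2$, then Lemma \ref{fixed} applies to $g_2^{-1}g_1$ and gives
$\sigma_\theta(g_1)x_1=\sigma_\theta(g_2)x_2$, so the definition is consistent.
The map $\tilde G\times F'\to M'$ is surjective and, by (\ref{split}), a
submersion. Hence the $\varphi_\theta$ form a smooth one-parameter group.

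By (\ref{linear}), the differential of $\varphi_\theta$ at $x\in F'$ is
$e^{i\theta}\oplus\mathrm{id}$ in the splitting (\ref{split}), and so it is
unitary. Since $\varphi_\theta\circ g=\sigma_\theta(g)\circ\varphi_\theta$, the
differential is unitary everywhere. Thus $\varphi_\theta$ is a holomorphic
isometry of $M'$.

It remains to extend $\varphi_\theta$ to $M$. For $x\notin M'$ the normal space
to $O(x)$ has dimension at least two. By the slice theorem and the density of
$M'$, the compact group $I_x$ has an orbit of codimension one in this space, and
so is transitive on the spheres about the origin. Consequently all other orbits
near $O(x)$ lie in $M'$. We see that $M\setminus M'$ is a locally finite
disjoint union of closed submanifolds of codimension at least two. Removing such
a set does not change distances, so $M$ is the metric completion of $M'$.

Therefore $\varphi_\theta$ extends to an isometry of $M$ that depends
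continuously on $\theta$. The extension is smooth by the Myers--Steenrod theorem
(Theorem 11.1 in Chapter I of \cite{He}), and it is holomorphic because $M'$ is
dense. We have obtained a one-parameter subgroup of $I_p$, which must lie in
$K=SU_m$. But $\det d_p\varphi_\theta=e^{im\theta}$. This contradiction proves
Proposition \ref{noreal}.\qed

\section{The Case of Complex Hypersurface Orbits}\label{complex}

Here we follow Section 3 of \cite{I1}, starting from a principal orbit.

\begin{proposition}\label{product}\sl
In case (b) of Proposition \ref{principal}, $M$ is biholomorphic to
$B^m\times S$ for a hyperbolic Riemann surface $S$ with $d(S)=0$.
\end{proposition}

\pf By Lemma \ref{hyp}(ii), $O(p)$ is a bounded symmetric domain. In its
convex circular realization centered at $p$ the group $K=U_m$ acts linearly, so
the domain is a ball. As $I_p$ acts faithfully on $T_pO(p)$, the homomorphism
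$G\to\Aut(B^m)$ is injective. It is an isomorphism, because $\Aut(B^m)$ is
connected and has dimension $m^2+2m=n^2-1$.

Each $I_x$ is compact, so it fixes a point of the ball and lies in a conjugate
of $K$. It also contains a conjugate of $K$. Hence all orbits are principal and
isomorphic to $G/K$. Since $K$ fixes exactly one point of the ball, its fixed
point set $S\subset M$ meets every orbit exactly once, and
$$
\Phi:O(p)\times S\to M,\qquad\Phi(gp,x):=gx,
$$
is a $G$-equivariant bijection. For $x\in S$, the vectors fixed by $K$ are
exactly those normal to $O(x)$. So $S$ is a complex curve orthogonal to the
orbits, the orbits are complex, and $\Phi$ is a diffeomorphism. In particular,
$S$ is connected.

The map $\Phi$ is holomorphic in the second variable. Its differential at
$(p,x)$ in the first variable pulls $J$ back to a $U_m$-invariant complex
structure on $T_pO(p)$, which can only be $\pm J$. The sign is continuous in $x$
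and is positive for $x=p$. By equivariance, $\Phi$ is biholomorphic. Finally,
$S$ is hyperbolic as a submanifold of $M$, and the inequality
$d(M)\ge d(B^m)+d(S)$ gives $d(S)=0$.\qed

\section{The Homogeneous Case}\label{homog}

One alternative in Proposition \ref{principal} is left.

\begin{proposition}\label{tube}\sl
If $O(p)=M$, then $n=4$ and $M$ is biholomorphic to $T$.
\end{proposition}

\pf Now $K$ is a compact connected subgroup of $U_n$ of dimension
$(n-1)^2-2$.
\medskip

{\bf Case 1.} $n\ge5$. We show that $U_n$ has no such subgroup. Since
$\dim K>(n-2)^2+4$, no invariant subspace has dimension between $2$ and $n-2$.
So $\CC^n$ has an irreducible summand $W$ of dimension $r\ge n-1$. The center of
$\fk$ has dimension at most $1+n-r\le2$, and the semisimple part $\fs$ acts on
$W$ faithfully and irreducibly. The number $\dim\fs+1$ lies strictly between
$(n-2)^2$ and $(n-1)^2$, so $\fs$ is not isomorphic to any $\fsu_k$. We claim
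that
\begin{equation}\label{bound}
\dim\fs\le r(r+1)/2\ \text{ for even }r,\qquad
\dim\fs\le r(r-1)/2\ \text{ for odd }r.
\end{equation}
If $\fs$ is not simple, then $W$ is a tensor product of modules of dimensions
$a,b\ge2$, and $\dim\fs\le a^2+b^2-2\le r^2/4+2\le r(r-1)/2$. If $\fs$ is
simple, (\ref{bound}) is read off from the least dimensions of non-trivial
representations (see the tables in \cite{OV}):
$$
\begin{array}{c|ccccccc}
\fs&\mathfrak{sp}_k&\mathfrak{so}_k\ (k\ge7)&G_2&F_4&E_6&E_7&E_8\\ \hline
\dim\fs&k(2k+1)&k(k-1)/2&14&52&78&133&248\\
\text{least }r&2k&k&7&26&27&56&248
\end{array}
$$
By (\ref{bound}) we have $\dim K\le12<14$ for $n=5$, and
$\dim K\le n(n+1)/2+1<(n-1)^2-2$ for $n\ge6$. Both are impossible.
\medskip

{\bf Case 2.} $n=4$. A compact Lie algebra of dimension 7 and rank at most 4
is $\fsu_2\oplus\fsu_2\oplus\RR$. The faithful 4-dimensional representations of
$\fsu_2\oplus\fsu_2$ are $\CC^2\oplus\CC^2$ and $\CC^2\otimes\CC^2$, and in both
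the image of $SU_2\times SU_2$ contains $-\mathrm{id}$. By
Lemma \ref{hyp}(ii), $M$ is a bounded symmetric domain. \'E.~Cartan's list (see
Chapter X of \cite{He}) has seven entries of dimension 4:
$$
B^4,\quad B^3\times\Delta,\quad B^2\times B^2,\quad B^2\times\Delta^2,\quad
\Delta^4,\quad(\mathrm{IV}_3)\times\Delta,\quad(\mathrm{IV}_4).
$$
Their automorphism groups have dimensions $24,18,16,14,12,13,15$, respectively.
So $M$ is the domain of type $(\mathrm{IV}_4)$, whose tube realization is $T$.
\medskip

{\bf Case 3.} $n=3$. Here $\dim\fg=8$ and $K$ is a 2-torus. Choose a
$K$-invariant decomposition
$$
\fg=\fk\oplus\fp_1\oplus\fp_2\oplus\fp_3
$$
such that evaluation at $p$ identifies each $\fp_l$ with a complex line. On this
line $\fk$ acts with a weight $i\alpha_l$, and the forms $\alpha_l$ span
$\fk^*$. Since $K$ acts trivially on $\Lambda^2_{\RR}\fp_l$, the space
$[\fp_l,\fp_l]$ lies in the centralizer $\fg_0$ of $\fk$.
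\medskip

{\it Suppose first that no $\alpha_l$ is zero.} Then $\fg_0=\fk$, and
$\fa_l:=\fk\oplus\fp_l$ is a subalgebra. It acts on the disc of
Lemma \ref{hyp}(i) with the central kernel $\ker\alpha_l$. Hence
$\fs_l:=\fp_l\oplus[\fp_l,\fp_l]$ is a copy of $\fsl_2(\RR)$, in which $\fp_l$
corresponds to the symmetric matrices. These are diagonalizable over $\RR$ in
every representation, so the Killing form of $\fg$ is positive definite on
$\fp_l$. On $\fk$ it is negative definite.

If $\alpha_k=\pm\alpha_l$ with $k\ne l$, then $\fa_l\oplus\fp_k$ is the
centralizer of $\ker\alpha_l$. Its quotient by $\fa_l$ is then a 2-dimensional
$\fs_l$-module whose weights are the two roots of $\fs_l$, and $\fsl_2$ has no
such module. Thus the $K$-modules $\fp_l$ are pairwise non-isomorphic, and the
four summands of $\fg$ are orthogonal for the Killing form. This form is
therefore non-degenerate with exactly two negative squares. However, the
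semisimple algebras of dimension 8 are $\fsu_3$, $\fsu_{2,1}$ and
$\fsl_3(\RR)$, for which the number of negative squares is 8, 4 and 3.
\medskip

{\it Suppose now that $\alpha_3=0$.} Let $R_1,R_2$ be the basis of $\fk$ dual to
$\alpha_1,\alpha_2$. We have $\fg_0=\fk\oplus\fp_3$, and $[\fp_1,\fp_2]=0$
because $i(\pm\alpha_1\pm\alpha_2)$ are not weights of $\fg^{\CC}$. For $l=1,2$
the action of $\fg_0$ on $\fp_l$ commutes with rotations, so it is given by a
character $\chi_l:\fg_0\to\CC$. The ideal $\fb:=\{\im\chi_1=\im\chi_2=0\}$ of
$\fg_0$ is complementary to $\fk$, and it is non-abelian by Lemma \ref{hyp}(i).
Take a basis $A,N$ of $\fb$ with $[N,A]=N$. Replacing it by $A-sN$, $tN$ for
suitable real $s$ and $t\ne 0$, we arrange that $A(p)=JN(p)$. Note that
$\chi_l(N)=0$, since $N$ is a commutator.

By Lemma \ref{hyp}(i) again, $[\fp_l,\fp_l]$ is spanned by some $Z_l\ne0$, and
the Jacobi identity gives $[X,Z_l]=2\re\chi_l(X)\,Z_l$ for $X\in\fg_0$. So $Z_l$
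commutes with $N$ and is an eigenvector of $\ad A$. This leaves two
possibilities:
\begin{equation}\label{types}
Z_l\in\RR N,\ \ \chi_l(A)=-\tfrac12,\qquad\text{or}\qquad
Z_l\in\fk,\ \ \chi_l(A)=0.
\end{equation}
In the first, we choose $X_l\in\fp_l$ with $[X_l,X_l']=4\varepsilon_lN$, where
$\varepsilon_l=\pm1$ and $X_l'\in\fp_l$ has the value $JX_l(p)$ at $p$. In the
second, $Z_l$ is a multiple of $R_l$ because it commutes with $\fp_{3-l}$. Then
$\RR R_l\oplus\fp_l$ is a direct factor of $\fg$, and Lemma \ref{hyp}(i)
identifies it with the Lie algebra of $\Aut(\Delta)$.

All brackets are now known. Number the indices so that the first possibility in
(\ref{types}) holds exactly for $l\le k$, where $0\le k\le2$, and put
$$
\Omega:=\Bigl\{(z,w)\in\CC^k\times\CC:\ \im w>\sum_{l\le k}
\varepsilon_l|z_l|^2\Bigr\}.
$$
The affine vector fields
$$
\partial_w,\qquad w\partial_w+\tfrac12\sum_{l\le k}z_l\partial_{z_l},\qquad
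iz_l\partial_{z_l},\qquad
\zeta\partial_{z_l}+2i\varepsilon_l\bar\zeta z_l\partial_w\quad(\zeta=1,i)
$$
generate a transitive group of automorphisms of $\Omega$, and they have the same
brackets as $N$, $A$, $R_l$, $X_l$, $X_l'$ for $l\le k$. So $\fg$ is the Lie
algebra of a transitive group of automorphisms of the simply connected domain
$\Omega\times\Delta^{2-k}$. At the point $o:=((0,i),0)$ the isotropy algebra is
$\fk$, and the complex structure on $\fg/\fk$ is the same as at $p$.
Consequently there is a $\fg$-equivariant holomorphic covering
$\Omega\times\Delta^{2-k}\to M$ that takes $o$ to $p$.

Every point over $p$ satisfies $R_1=R_2=0$ and $A=JN$. The only such point is
$o$, so the covering is biholomorphic. If some $\varepsilon_l$ were $-1$, then
$\Omega$ would contain the complex line through $(0,i)$ parallel to the
$z_l$-axis, contrary to hyperbolicity. Hence $\Omega$ is equivalent to
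$B^{k+1}$, and $M$ to $\Delta^3$, $B^2\times\Delta$ or $B^3$. Then $d(M)$ is 9,
11 or 15 rather than 8.
\medskip

Thus only Case 2 occurs. This proves Proposition \ref{tube}, and with it
Theorem \ref{main}.\qed

\begin{remark}\rm
A reader willing to quote Nakajima's theorem and Cartan's list of homogeneous
bounded domains in $\CC^3$, as is done in \cite{I1}, may omit Case 3. We have
included it so that the proof does not depend on those results.
\end{remark}

\end{document}
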